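\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{opr}{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\bbk}{\Bbbk}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Vinberg's inequality for irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $Q$ be a connected algebraic group with Lie algebra $\q$, and let $V$ be a finite-dimensional $Q$-module. The minimal codimension of a $Q$-orbit in $V$ is the {\it index\/} $\ind(\q,V^*)$. The stabiliser $\q_v$ of a vector $v$ acts on the normal space $N_v=V/\q v$, and an inequality of {\sc Vinberg} \cite[1.6]{P03} compares the two actions:
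\begin{equation}\label{vin}
 \ind(\q,V^*)\le \ind(\q_v,N_v^*).
\end{equation}
For the adjoint representation of a reductive group, equality always holds. This was {\sc Elashvili}'s conjecture. It was proved by {\sc Yakimova} \cite{Y} for the classical Lie algebras and by {\sc de Graaf} \cite{dG} for the exceptional ones; see also \cite{CM}.

{\sc Panyushev} and {\sc Yakimova} \cite{PY} asked which other representations share this property. In their terminology, $V$ has {\it good index behaviour\/} (GIB) if \eqref{vin} is an equality for all $v$. A module over a reductive group has GNIB if this is so for all nilpotent $v$. They established GIB for sums of sufficiently many copies of any module, and decided the question for the isotropy representations of the classical symmetric pairs. Further $\theta$-representations were treated in \cite{dGY}. The irreducible representations in these papers have finitely many nilpotent orbits, which are examined one by one. Almost all irreducible representations are out of reach of that method. It was conjectured in \cite[(Q1)]{PY} that a semisimple group has only finitely many irreducible representations without GNIB. We begin by proving this, with GIB in place of GNIB.

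\begin{thm}\label{A}
Let $G$ be a connected reductive group. Every simple $G$-module of dimension at least $(\dim G)^2$ has GIB.
\end{thm}

For simple groups the exceptions can be found, and the bound can be made independent of the group. This is our main result. Here $\wedge^3_0$ denotes the third fundamental representation of the symplectic group.

\begin{thm}\label{B}
Let $G$ be a simple algebraic group and $V$ a simple $G$-module.
\begin{itemize}
\item[\sf (i)] If\/ $\dim V>256$, then $V$ has GIB, unless $(\g,V)$ is one of
\[
(\gt{sl}_n,\wedge^3\bbk^n),\qquad (\gt{sl}_n,(\wedge^3\bbk^n)^*),\qquad (\gt{sp}_n,\wedge^3_0\bbk^n).
\]
In these three cases $V$ does not have GNIB.
\item[\sf (ii)] The bound is sharp: the $256$-dimensional half-spin modules of $Spin_{18}$ do not have GNIB.
\item[\sf (iii)] If $G$ is exceptional, then $V$ has GIB, whatever its dimension.
\end{itemize}
\end{thm}

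Thus, among the irreducible representations of all simple groups, Elashvili's equality fails only for trivectors and in finitely many sporadic cases. We do not determine the full sporadic list. What remains open is a finite set of modules of classical groups, all of dimension at most $256$.

The proofs for $\dim V>\dim G$ need no classification of orbits in $V$, apart from the case $(SO_n:\cS^2\bbk^n)$ quoted from \cite{PY}. If \eqref{vin} is strict at $v$, then $\g_v$ contains a $d$-dimensional cone of operators of rank less than $d$ on $N_v$ (Section~\ref{normal}). This gives Theorem~\ref{A}, and reduces Theorem~\ref{B} to a short list (Section~\ref{roots}). For the good modules on the list, we compare the images of several operators from the cone to show that it cannot exist (Sections~\ref{cubic} and~\ref{sporadic}). The exceptions are treated in Section~\ref{without}.

Section~\ref{last} answers the other four questions stated in \cite{PY}. GNIB does not imply GIB. Equality can fail at a highest weight vector, and also in the presence of a dense orbit. It always holds for spherical modules.

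\section{Stabilisers acting on normal spaces}\label{normal}

\noindent
An equivalent form of \eqref{vin} is
\[
\min_{w\in V}\dim\q_w\le\min_{\eta\in N_v}\dim(\q_v)_\eta .
\]
We say that $V$ is {\it locally free\/} if the left-hand side is zero.

\begin{opr}
A vector $v\in V$ is {\it free\/} if there is $\eta\in V$ such that $x\eta\notin\q v$ for every non-zero $x\in\q_v$.
\end{opr}

This means that the right-hand side is zero. Hence equality holds at every free vector, and a locally free module has GIB if and only if all its vectors are free. A vector that is free for $\q$ is free for every subalgebra of $\q$.

For $x\in\q_v$, let $\rho(x)$ be the rank of $x$ on $N_v$, that is,
\[
\rho(x)=\dim(xV+\q v)-\dim\q v .
\]
The next lemma is a dimension count of the kind used for generic stabilisers in \cite{AVE,GG}. It is close to the theorem that $m$ locally linearly dependent operators have a non-trivial linear combination of rank less than $m$; see \cite{BS}.

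\begin{lm}\label{cone}
Suppose that $v$ is not free. Then there is an irreducible closed cone $X\subset\q_v$ of dimension $d\ge1$ with the following properties.
\begin{itemize}
\item[\sf (i)] For any dense open $\Omega\subset V$, the elements $x\in X$ such that $x\eta\in\q v$ for some $\eta\in\Omega$ are dense in $X$.
\item[\sf (ii)] $\rho(x)\le d-1$ for all $x\in X$.
\item[\sf (iii)] For any $x_1,\dots,x_j\in X$,
\begin{equation}\label{sum}
\dim(\q v+x_1V+\dots+x_jV)\le\dim\q-d+j(d-1).
\end{equation}
\end{itemize}
\end{lm}

\begin{proof}
By hypothesis, the variety $\{(x,\eta)\in(\q_v\setminus0)\times V\mid x\eta\in\q v\}$ maps onto $V$. Let $Z$ be an irreducible component dominating $V$, and let $X$ be the closure of its image in $\q_v$. Then (i) is clear. Since $Z$ is stable under rescaling $x$, we have $\dim Z\ge\dim V+1$. The fibre of $Z$ over $x$ has dimension at most $\dim V-\rho(x)$. This gives (ii) for generic $x\in X$, hence for all $x\in X$. Finally, (iii) follows from (ii) and $\dim\q v\le\dim\q-d$.
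\end{proof}

Put $r(V)=\min\{\dim xV\mid 0\ne x\in\q\}$.

\begin{thm}\label{crit}
If\/ $r(V)\ge\dim\q$, then every vector of $V$ is free, and $V$ has GIB.
\end{thm}

\begin{proof}
Otherwise \eqref{sum} with $j=1$ gives $\dim xV\le\dim\q-1$ for some $x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may replace $G$ by its image in $GL(V)$. The elements of rank $r(V)$ form a closed $G$-stable subset of $\mathbb P(\g)$, which contains a point $\bbk x$ fixed by a Borel subgroup. If $x$ is central, then $r(V)=\dim V$. Otherwise $x$ is a highest root vector of a simple ideal $\g'$. Its conjugates span $\g'$, and $\g'V=V$. Hence $\dim V\le r(V)\dim\g'$. In both cases $r(V)\ge\dim\g$.
\end{proof}

\begin{lm}\label{nilp}
Let $G$ be semisimple, $V$ a locally free $G$-module, and $v$ a vector that is not free. Then the cone $X$ of Lemma~\ref{cone} consists of nilpotent elements.
\end{lm}

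\begin{proof}
Suppose that the image of $\eta\in V$ in $N_v$ has a stabiliser $\gt s\subset\g_v$ of minimal dimension. By Lemma~\ref{cone}(i), it suffices to show that the algebraic Lie algebra $\gt s$ contains no semisimple element $z\ne0$.

Assume that it does. Changing $\eta$ modulo $\g v$, we may assume that $\eta$ lies in the kernel $V^z$ of $z$. The stabiliser of a point on an orbit of maximal dimension acts trivially on the normal space \cite[Prop.\,1.2]{PY}. Hence $zV\subset\g v+\g_v\eta$, and so $V=V^z+\g v+\g_v\eta$. For $t\ne0$, the space $\g(v+t\eta)$ contains $\g_v\eta$. It follows that $V=V^z+\g(v+t\eta)$ for almost all $t$. Since $v+t\eta\in V^z$, the action map $G\times V^z\to V$ is dominant. This contradicts local freeness.
\end{proof}

\section{Long root vectors}\label{roots}

\noindent
In this section $\g$ is simple. As in the proof of Theorem~\ref{A}, $r(V)$ is the rank of a long root vector $x$. Include $x$ in an $\gt{sl}_2$-triple $\{x,h,f\}$. Let $\g(i)$ and $V(i)$ be the eigenspaces of $h$, and put $\p=\g(0)\oplus\g(1)\oplus\g(2)$. Recall that $\g(2)=\bbk x$.

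\begin{lm}\label{est}
Suppose that $V(i)=0$ for $i>2$ and that $xv=0$. Write $v=v_0+v_1+v_2$ with $v_i\in V(i)$. Then
\begin{itemize}
\item[\sf (i)] $\rho(x)\ge\dim V(1)+\dim V(2)+\dim\g(0)v_0-\dim\p$;
\item[\sf (ii)] if\/ $V(2)=0$ and $v_0=0$, then $\rho(x)\ge\dim V(1)-\dim\g(0)$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The triple kills $v_0$. Therefore $\g v_0$ is an $\gt{sl}_2$-submodule with weights in $\{-1,0,1\}$, and it meets $xV$ in $\g(1)v_0$. The lowest homogeneous components of the vectors of $xV+\g v$ span a space containing $xV+\g v_0$. Since $\dim xV=\dim V(1)+2\dim V(2)$, we obtain
\[
\dim(xV+\g v)\ge\dim V(1)+2\dim V(2)+\dim\g(0)v_0+\dim\g(-1)v_0 .
\]
On the other hand,
\[
\dim\g v\le\dim\p+\dim\g(1)v\le\dim\p+\dim\g(1)v_0+\dim V(2).
\]
Subtract, and use $\dim\g(1)v_0=\dim\g(-1)v_0$.

(ii) Here $xV=V(1)$ and $V(1)\cap\g v=\g(0)v$.
\end{proof}

We use two known facts.

\noindent$\bullet$ \ A simple module with $\dim V>\dim\g$ is locally free \cite{AVE}.

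\noindent$\bullet$ \ The Lie algebra $\g$ is generated by $c$ conjugates of $x$. Here $c=n$ for $\gt{sl}_n$ and $\gt{sp}_n$, $c=\lceil n/2\rceil$ for $\gt{so}_n$ with $n\ge7$, $c=4$ for $\GR G2$, and $c=5$ for the other exceptional types \cite{CSUW}.

The images of these generators span any non-trivial simple module $V$. Hence, as in \cite{GG},
\begin{equation}\label{gen}
\dim V\le c\cdot r(V).
\end{equation}

Write $V_\lambda$ for the simple module with highest weight $\lambda$, and $\varpi_i$ for the fundamental weights. For $\gt{sl}_n$, put $\cS^{2,1}\bbk^n=V_{\varpi_1+\varpi_2}$. All ranks of nilpotent elements below are found by restricting to $\gt{sl}_2$: a simple summand of dimension $j+1$ contributes $j$.

\begin{prop}\label{list}
Let $V$ be simple, with $\dim V>\max(256,\dim\g)$ and $r(V)<\dim\g$. Up to a diagram automorphism, $(\g,V)$ is one of the following:
\begin{itemize}
\item[\sf (a)] $(\gt{sl}_n,\wedge^3\bbk^n)$ or $(\gt{sp}_n,\wedge^3_0\bbk^n)$;
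\item[\sf (b)] $(\gt{so}_n,V_{2\varpi_1})$;
\item[\sf (c)] $(\gt{sl}_n,\cS^3\bbk^n)$ with $n\ge11$, or $(\gt{sl}_n,\cS^{2,1}\bbk^n)$ with $n\ge10$;
\item[\sf (d)] $(\gt{sl}_n,\wedge^4\bbk^n)$ with $n=11,12,13$;
\item[\sf (e)] the spin module of $\gt{so}_{19}$ or a half-spin module of $\gt{so}_{20}$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{gen}, $256<\dim V<c\dim\g$. For exceptional $\g$ this leaves only the $351$-dimensional modules of $\GR E6$. They have $r=120$ or $126$, which exceeds $78$. So let $\g$ be classical and $V=V_\lambda$.

For the fundamental modules, $r$ has the following values:
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$\gt{sl}_n$, $\varpi_p$ & $\gt{sp}_n$, $\varpi_p$ & $\gt{so}_n$, $\wedge^p$ & (half-)spin\\ \hline
$\binom{n-2}{p-1}$ & $\binom{n-2}{p-1}-\binom{n-2}{p-3}$ &
$2\binom{n-4}{p-1}+2\binom{n-4}{p-2}+2\binom{n-4}{p-3}$ & $\frac14\dim V$
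\end{tabular}
\end{center}
Comparison with $\dim\g$ gives (a), (d) and (e).

Next we claim that $r(V_{\mu+\nu})\ge\dim V_\mu$ for dominant $\mu,\nu$ with $\nu\ne0$. The Cartan product makes $\bigoplus V_\mu$ a domain, on which $x$ acts as a locally nilpotent derivation. Choose $a\in V_\nu$ with $xa\ne0$. Comparing the degrees in $t$ in $e^{tx}(ab)=e^{tx}a\cdot e^{tx}b$, we see that $x(ab)\neq0$ for all non-zero $b\in V_\mu$. This proves the claim.

Thus, if $\lambda$ is not fundamental, removing any fundamental weight from it leaves a weight $\mu\neq0$ with $\dim V_\mu<\dim\g$. Up to diagram automorphisms, such weights are:
\begin{itemize}
\item[$\circ$] $\varpi_1$, $\varpi_2$, $2\varpi_1$ and, if $n\le8$, $\varpi_3$ for $\gt{sl}_n$;
\item[$\circ$] $\varpi_1$, $\varpi_2$ and, if $n=6$, $\varpi_3$ for $\gt{sp}_n$;
\item[$\circ$] $\varpi_1$ and, if $n\le14$, the spin weight $\sigma$ for $\gt{so}_n$.
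\end{itemize}
So either $V=\cS^3\bbk^n$ up to duality, or $\lambda$ is a sum of two fundamental weights of this kind. In the latter case, apart from (b) and (c), the conditions $\max(256,\dim\g)<\dim V<c\dim\g$ leave only these modules:
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$\g$ & $\lambda$ & $r(V)$\\ \hline
$\gt{sl}_n$, $n\ge9$ & $\varpi_2+\varpi_{n-1}$ & $3(n-1)(n-2)/2$\\
$\gt{sl}_n$, $n=8,9,10,11$ & $2\varpi_2$ & $118,\ 175,\ 248,\ 339$\\
$\gt{sl}_8$ & $\varpi_1+\varpi_3$, \ $\varpi_3+\varpi_7$ & $126,\ 140$\\
$\gt{sp}_n$, $n\ge10$ & $\varpi_1+\varpi_2$ & $n(n-2)$\\
$\gt{so}_{11}$, $\gt{so}_{12}$ & $\varpi_1+\sigma$ & $112,\ 120$
\end{tabular}
\end{center}
In each row $r(V)\ge\dim\g$.
\end{proof}

In the next two sections we show that all vectors are free in cases (c)--(e). Each proof starts from a vector $v$ that is not free, and from $X$ and $d$ as in Lemma~\ref{cone}. By Lemma~\ref{nilp} and \eqref{sum}, every element of $X$ is nilpotent and has rank less than $\dim\g$ on $V$. Note that $X$ contains $d$ linearly independent elements, and that the rank on $V$ does not increase on passing to the boundary of an adjoint orbit.

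\section{The cubic representations of $SL_n$}\label{cubic}

\noindent
Let $E=\bbk^n$ and $\g=\gt{sl}(E)$. A nilpotent matrix of rank one has the form $\ell\otimes\varphi$, where $\ell\in E$, $\varphi\in E^*$ and $\varphi(\ell)=0$. Such matrices form an orbit of dimension $2n-2$. For $2k\le n$, the orbit closure of any nilpotent matrix of rank at least $k$ contains the orbit with partition $(2^k,1^{n-2k})$.

\begin{thm}\label{S3}
For $n\ge10$, every vector of $V=\cS^3E$ is free.
\end{thm}

\begin{proof}
We regard $v$ as a cubic polynomial, so that $\gt{gl}(E)v$ is spanned by the products $z\,\partial_\varphi v$ with $z\in E$, $\varphi\in E^*$. The partition $(2^3,1^m)$ has rank $38+12m+3\binom{m+1}2>n^2$ on $V$. Hence the matrices in $X$ have rank at most $2$.

Suppose that some $x\in X$ has a two-dimensional image $L\subset E$. The partition $(2^2,1^{n-4})$ has rank $n^2-n+2$ on $V$, so $\dim xV\ge n^2-n+2$. Moreover, $xV$ lies in the ideal $(L)$. By \eqref{sum}, the image of $\g v$ in $\cS^3(E/L)$ has dimension at most $n-4$, and that of $\gt{gl}(E)v$ has dimension at most $n-3$. Since $\dim E/L=n-2$, every partial derivative of $v$ lies in $(L)$. Thus $v\in(L)^2$. Then $v$ depends on at most five variables, and $\dim\g v\le5n$. As $d\le4n-4$, Lemma~\ref{cone}(ii) gives $n^2-n+2\le9n-5$, which is false.

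So the elements of $X$ act as $\ell\,\partial_\varphi$. Let $U\subset E$ be the smallest subspace with $v\in\cS^3U$. Then $\g v\subset(U)^2$. If $\ell\,\partial_\varphi v=0$ and $\ell\neq0$, then $\varphi$ vanishes on $U$. For generic $\eta$, we have $\partial_\varphi\eta\notin(U)$ for all non-zero $\varphi\in(E/U)^*$, as the Fermat cubic on $E/U$ shows. The ideal $(U)^2$ is primary and contains no linear form, so $\ell\,\partial_\varphi\eta\notin(U)^2$. This contradicts Lemma~\ref{cone}(i).
\end{proof}

\begin{thm}\label{S21}
For $n\ge10$, every vector of $V=\cS^{2,1}E$ is free.
\end{thm}

\begin{proof}
If $E=A\oplus K$, then
\begin{equation}\label{branch}
V=\cS^{2,1}A\oplus(A\otimes A\otimes K)\oplus(A\otimes K\otimes K)\oplus\cS^{2,1}K .
\end{equation}
Taking $\dim A=4$, we see that the partition $(2^2,1^{n-4})$ has rank at least $2n(n-4)>n^2$ on $V$. So the non-zero elements of $X$ have the form $\ell\otimes\varphi$. Taking $\dim A=2$, we find for these
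\[
\dim V(2)=n-2,\qquad \dim V(1)=(n-2)^2+1,\qquad \dim xV=(n-1)^2 .
\]

{\it Step 1. The line $\bbk\ell$ is the same for all elements of $X$.}
The space $xV$ lies in the kernel $V_\ell$ of $V\to\cS^{2,1}(E/\bbk\ell)$. We have $\dim V_\ell=n(n-1)$, and two such kernels for distinct lines meet in dimension $2(n-1)$. If two lines occurred, \eqref{sum} would give
\[
2(n-1)^2-2(n-1)\le n^2-3+d\le n^2+2n-5,
\]
which is false.

Write $E=\bbk\ell\oplus U$ and identify $X$ with a cone in $U^*$. In particular, $d\le n-1$. The degree in $\ell$ gives a decomposition
\[
V=\cS^{2,1}U\oplus(U\otimes U)\oplus U,\qquad v=u+w+a .
\]
For $0\ne\varphi\in X$, put $x=\ell\otimes\varphi$ and write $U=K\oplus\bbk\ell'$ with $K=\Ker\varphi$. We use \eqref{branch} with $A=\langle\ell,\ell'\rangle$. Note that $xu=xw=0$.

{\it Step 2. We have $u=0$.}
Suppose not. The equation $xu=0$ means that $u\in\cS^{2,1}K$. This holds for all $\varphi\in X$, so $d\le n-3$. A non-zero $SL_m$-orbit in $\cS^{2,1}\bbk^m$ has dimension at least $2m-2$. Since $\dim\p=n^2-2n+2$, Lemma~\ref{est}(i) gives $\rho(x)\ge n-5$. Hence $d\ge2$.

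Take independent $x,x'\in X$. They span the nilradical of the stabiliser of $\bbk\ell$ in a subalgebra $\gt{gl}_3$. The simple $\gt{gl}_3$-constituents of $V$ are Schur modules with at most two rows. In each of them, the images of $x$ and $x'$ span the part of positive degree in $\ell$. Thus $xV+x'V=V_\ell$. The image of $\g v$ in $V/V_\ell$ contains $\gt{sl}(U)u$, so \eqref{sum} gives
\[
n(n-1)+2n-4\le n^2-3+d\le n^2+n-6,
\]
a contradiction.

{\it Step 3. No non-zero element of\/ $\Hom(\bbk\ell,U)$ kills $w$.}
If the map $\ell\mapsto y$ kills $w$, then \eqref{branch} with $A=\langle \ell,y\rangle$ shows that $w\in y\otimes U+U\otimes y$. In that case $v\in\cS^{2,1}E'$ with $\dim E'\le5$, so $\dim\g v\le5n$. Then $(n-1)^2\le5n+d-1\le6n-2$, which is false.

Consequently, the projection of $\g v\cap V_\ell$ to $U\otimes U$ lies in $M=\gt{gl}(U)w$. If $W$ denotes the projection of $xV$ to $U\otimes U$, then
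\begin{equation}\label{WM}
\rho(x)\ge\dim(W+M)/M .
\end{equation}

{\it Step 4. Conclusion.}
Since $V$ is simple, $\Hom(U,\bbk\ell)$ acts non-trivially on both summands $\cS^2U$ and $\wedge^2U$ of $U\otimes U$. Rescaling them, we may assume that $\ell\otimes\varphi$ acts on $U\otimes U$ by contracting the first factor with $\varphi$. Then $w\in K\otimes U$ for every $\varphi\in X$, so the matrix $w$ has corank at least $d$. By \eqref{branch} and $\gt{sl}_2$-theory,
\[
K\otimes K\subset W,\qquad W\oplus(K\otimes\ell')=K\otimes U+U\otimes K .
\]

For $m\ge4$, the $GL_m$-orbit of a matrix of corank $k$ in $\bbk^m\otimes\bbk^m$ has codimension at least $\max(k^2,2)$. Indeed, matrices of corank $k$ form a subvariety of codimension $k^2$, and the coefficients of $\det(w+tw^{\top})/\det w$ give $\lfloor m/2\rfloor$ independent rational invariants.

Suppose that $w\notin K\otimes K$ for some $\varphi\in X$. Then $W+\gt{gl}(K)w$ contains $K\otimes\ell'$, so $W+M$ has codimension at most $1$ in $U\otimes U$. By \eqref{WM}, $\rho(x)\ge\max(d^2,2)-1\ge d$.

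Otherwise fix any non-zero $\varphi\in X$. As an element of $K\otimes K$, the matrix $w$ has corank at least $d-1$, and $M\cap(K\otimes K)=\gt{gl}(K)w$. By \eqref{WM}, $\rho(x)\ge\max((d-1)^2,2)\ge d$. Both alternatives contradict Lemma~\ref{cone}(ii).
\end{proof}

\section{Four-vectors and spinors}\label{sporadic}

\begin{thm}\label{L4}
For $n=11,12,13$, every vector of the $SL_n$-module $V=\wedge^4\bbk^n$ is free.
\end{thm}

\begin{proof}
For $x=\ell\otimes\varphi$ we have $V(2)=0$, $V(1)=\ell\wedge(\wedge^3K)$ and $V(0)\simeq\wedge^4K\oplus\wedge^2K$, where $\dim K=n-2$. Let $r'$ be the rank of the partition $(2^2,1^{n-4})$ on $V$. Let $m_2$ and $m_4$ be the minimal dimensions of non-zero $SL(K)$-orbits in $\wedge^2K$ and $\wedge^4K$. The values are:
\begin{center}
\begin{tabular}{c|ccccccc}
$n$ & $\dim\g$ & $\dim\p$ & $\dim\g(0)$ & $\dim V(1)$ & $r'$ & $m_2$ & $m_4$\\ \hline
11 & 120 & 101 & 82 & 84 & 126 & 15 & 21\\
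12 & 143 & 122 & 101 & 120 & 184 & 17 & 25\\
13 & 168 & 145 & 122 & 165 & 258 & 19 & 29
\end{tabular}
\end{center}
Since $r'>\dim\g$, the non-zero matrices in $X$ have rank one, and $d\le2n-2$. If $x,x'\in X$ have distinct images in $\bbk^n$, then $\dim(xV\cap x'V)\le\binom{n-3}2$. So $\dim(xV+x'V)$ is at least $140$, $204$, $285$, respectively. This exceeds the bound $\dim\g+2n-4$ given by \eqref{sum}. Hence we can again write $\bbk^n=\bbk\ell\oplus U$ and regard $X$ as a cone in $U^*$. Thus $d\le n-1$.

For $n=12,13$, Lemma~\ref{est} gives $\rho(x)\ge15>d$, a contradiction. Now let $n=11$, and write $v=u+\ell\wedge w$ with $u\in\wedge^4U$, $w\in\wedge^3U$. For independent $x,x'\in X$, the space $xV+x'V$ lies in $\ell\wedge(\wedge^3U)$ and has dimension $2\cdot84-56=112$.

Suppose that $u\neq0$. The equation $xv=0$ gives $u\in\wedge^4K$, where $K=\Ker\varphi\subset U$. By Lemma~\ref{est}(i), $\rho(x)\ge84+21-101=4$, so $d\ge2$. Since $\dim\gt{sl}(U)u\ge25$, \eqref{sum} gives $112+25\le118+d$, which is false.

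Hence $u=0$. Put $M=\gt{gl}(U)w$, so that $\dim M\le100$ and $\g v\cap(\ell\wedge(\wedge^3U))\subset\ell\wedge M$. Let $\iota_\varphi:\wedge^3U\to\wedge^2K$ be the contraction. Its kernel is $\wedge^3K$, and therefore
\begin{equation}\label{contr}
\rho(x)\ge84-\dim M+\dim\iota_\varphi M\ge84-\dim M+\dim\gt{gl}(K)\iota_\varphi w .
\end{equation}
If $\iota_\varphi w$ has rank at least $4$, the last term is at least $26$, and $\rho(x)\ge10\ge d$. So $\iota_\varphi w$ is decomposable or zero for every $\varphi\in X$. For each such $\varphi$ there is a plane of vectors $y\in U$ with $(y\otimes\varphi)w=y\wedge\iota_\varphi w=0$. Using $d$ independent covectors, we get $\dim M\le100-2d$.

If $d\ge2$, then Lemma~\ref{cone}(ii) gives $\dim M\ge112-2(d-1)$, which is impossible. If $d=1$, then $\rho(x)=0$. But \eqref{contr} gives $\rho(x)\ge84-98+15=1$ when $\iota_\varphi w\ne0$, and Lemma~\ref{est}(ii) gives $\rho(x)\ge2$ when $\iota_\varphi w=0$.
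\end{proof}

\begin{thm}\label{spin}
Every vector of a half-spin module of $\gt{so}_{20}$, or of the spin module of $\gt{so}_{19}$, is free.
\end{thm}

\begin{proof}
The second module is the restriction of the first, so let $\g=\gt{so}_{20}$. Here $\dim\g=190$ and $\dim V=512$. The closure of a non-zero, non-minimal nilpotent orbit contains an orbit with partition $(2^4,1^{12})$ or $(3,1^{17})$. These have ranks $192$ and $256$ on $V$. Hence $X\setminus 0$ lies in the minimal orbit, and $d\le34$.

We have $\dim\g(0)=124$, $\dim\p=157$, $\dim V(1)=128$ and $V(2)=0$. The space $V(0)$ is the tensor product of $\bbk^2$ and a half-spin module of $\gt{so}_{16}$. Its non-zero orbits have dimension at least $30$. By Lemma~\ref{est}, $\rho(x)\ge1$ for $0\neq x\in X$. So $d\ge2$.

An element $x$ of the minimal orbit spans $\wedge^2\Pi$ for an isotropic plane $\Pi\subset\bbk^{20}$, and $xV$ consists of the spinors in $V$ annihilated by $\Pi$. For two distinct planes, $\dim(xV+x'V)$ equals
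\begin{itemize}
\item[$\circ$] $192$, if $\Pi+\Pi'$ is isotropic of dimension $3$;
\item[$\circ$] $224$, if it is isotropic of dimension $4$;
\item[$\circ$] $256$, if it is not isotropic.
\end{itemize}
For $x,x'\in X$, this dimension is at most $188+d\le222$ by \eqref{sum}. So only the first case occurs, and $d\ge4$.

Planes that meet pairwise in lines either lie in one $3$-space or contain a common line. The former would give $d\le3$. Thus $X\subset\ell\wedge A$, where $A$ is an isotropic subspace containing $\ell$, and $d\le9$. For three independent elements of $X$, the images in $V$ span a space of dimension $256(1-2^{-3})=224$. By \eqref{sum}, $224\le187+2d\le205$, a contradiction.
\end{proof}

\section{Representations without GNIB}\label{without}

\noindent
As in \cite[Sect.\,6]{PY}, equality fails here because part of the stabiliser acts trivially on the normal space.

\begin{lm}\label{bad}
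Let $V$ be a locally free module over a reductive group $G$. Suppose that $xV\subset W\subset V^x$ for some non-zero $x\in\g$ and some subspace $W$. If a subgroup of $G$ preserves $W$ and has a dense orbit there, then $V$ does not have GNIB.
\end{lm}

\begin{proof}
A vector $v$ of the dense orbit is nilpotent, and $W\subset\g v$. So $x$ lies in $\g_v$ and acts trivially on $N_v$.
\end{proof}

\begin{prop}\label{neg}
The following modules do not have GNIB:
\begin{itemize}
\item[\sf (i)] $(SL_n:\wedge^3\bbk^n)$ for $n\ge9$, and $(SL_n:\wedge^4\bbk^n)$ for $n=9,10$;
\item[\sf (ii)] the (half-)spin modules of $Spin_{15}$ and $Spin_{18}$;
\item[\sf (iii)] $(Sp_{2l}:\wedge^3_0\bbk^{2l})$ for $l\ge4$.
\end{itemize}
\end{prop}

\begin{proof}
All these modules have dimension greater than $\dim\g$, so they are locally free. Let $x$ be a long root vector. In (i) and (ii), take $W=V(1)=xV$. The centraliser of $h$ acts on $W$ as $GL_{n-2}$ on $\wedge^2$, as $GL_7$ or $GL_8$ on $\wedge^3$, or as $\bbk^*\times Spin_{11}$ or $\bbk^*\times Spin_{14}$ on (half-)spinors. Each of these actions has a dense orbit \cite{SK}.

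(iii) Let $E=\bbk^{2l}$, with invariant bivector $\omega$, so that $V=\wedge^3E/(\omega\wedge E)$. Let $\ell$ span $xE$, and let $W$ be the image of $\ell\wedge(\wedge^2E)$ in $V$. Then $xV\subset W\subset V^x$. Let $H_l\subset Sp(E)$ be the stabiliser of $\ell$. The $H_l$-module $W$ is a quotient of
\[
W_l=\wedge^2(E/\bbk\ell)/\bbk\omega .
\]
We show by induction that $H_l$ has a dense orbit in $W_l$, starting from $W_1=0$.

Write $E=\bbk\ell\oplus B\oplus\bbk\ell'$, with $B$ orthogonal to $\ell$ and $\ell'$. Then $W_l=(\wedge^2B/\bbk\omega_B)\oplus(\ell'\wedge B)$. The group $Sp(B)$ is transitive on the non-zero vectors $b\in B$. On the vectors with second component $\ell'\wedge b$, the unipotent radical of $H_l$ acts by all translations from $B\wedge b$. Modulo these translations, the stabiliser of $b$ in $Sp(B)$ acts as $H_{l-1}$ on $W_{l-1}$. This completes the induction.
\end{proof}

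\begin{proof}[Proof of Theorem~\ref{B}]
The negative assertions follow from Proposition~\ref{neg}.

(i) If $\dim V>\dim\g$, then by Theorem~\ref{crit} we need only consider the modules of Proposition~\ref{list}. Case (a) gives the exceptions, and case (b) has GIB by \cite[Sect.\,3]{PY}. Cases (c)--(e) are Theorems~\ref{S3}, \ref{S21}, \ref{L4} and~\ref{spin}.

If $256<\dim V\le\dim\g$, then $\g$ is classical. Up to duality, $V$ is the adjoint module, the standard module, $(\gt{sp}_n,V_{\varpi_2})$, $(\gt{sl}_n,\cS^2\bbk^n)$ or $(\gt{sl}_n,\wedge^2\bbk^n)$. The first has GIB by \cite{Y}, and the third by \cite[Sect.\,3]{PY}. In a standard module, all non-zero orbits have maximal dimension. In the last two cases, the same is true of the orbits of tensors of rank $n$. For a tensor of rank $k<n$, the stabiliser contains $SL_{n-k}$, and $N_v$ is $\cS^2\bbk^{n-k}$ or $\wedge^2\bbk^{n-k}$. The minimal codimension of an $SL_{n-k}$-orbit in $N_v$ equals that of an $SL_n$-orbit in $V$. So \eqref{vin} is an equality.

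(iii) By (i), \eqref{gen} and Theorem~\ref{crit}, the remaining non-trivial modules are the adjoint ones, covered by \cite{dG,CM}, and, listed by dimension,
\[
(\GR G2,7),\quad(\GR G2,27),\quad(\GR F4,26),\quad(\GR E6,27),\quad(\GR E7,56).
\]
In the first, all non-zero orbits have maximal dimension. The second is the restriction of $(\gt{so}_7,V_{2\varpi_1})$, all of whose vectors are free. The third is treated in \cite[Sect.\,7]{PY}.

The last two have index $1$. Their non-zero orbits of non-maximal dimension are well known; see \cite{H} for $\GR E7$. For $\GR E6$ there is one, of dimension $17$, and $N_v=\bbk^{10}$ is the standard module of $\gt{so}_{10}\subset\g_v$. For $\GR E7$ there are two. On the orbit of dimension $45$, $N_v=\bbk^{11}$ is the standard module of $\gt{so}_{11}\subset\g_v$. On the orbit of dimension $28$, $N_v=\bbk\oplus\bbk^{27}$, and the nilradical of $\g_v$ maps the first summand onto the second. In each case $G_v$ has an orbit of codimension $1$ in $N_v$.
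\end{proof}

\section{Further results and open problems}\label{last}

\noindent
GNIB implies GIB when there are finitely many nilpotent orbits, and it is asked in \cite[Sect.\,2]{PY} whether this hypothesis can be dropped. It cannot.

\begin{thm}
Let $E=\bbk^6$, $G=Sp(E)\times(\bbk^*)^3$ and $V=E^4\oplus E^3$, where the torus rescales the last three summands independently. Then $V$ has GNIB, but not GIB.
\end{thm}

\begin{proof}
Write $v=(u_1,\dots,u_4;w_1,w_2,w_3)$ and $U=\langle u_1,\dots,u_4\rangle$. Suppose that $v$ is nilpotent. Then $U$ is isotropic, so $\delta=\dim U\le3$. Using the commuting action of $GL_4$, we may assume that $u_j=0$ for $j>\delta$. Take
\[
\eta=(0,\dots,0,\eta_{\delta+1},\dots,\eta_4;\zeta_1,\zeta_2,\zeta_3)
\]
with generic $\eta_j$ and $\zeta_i$, and put $U'=U+\langle\eta_{\delta+1},\dots,\eta_4\rangle$. Then $\Pi=(U')^\perp$ is a generic plane in $U^\perp$. As $\dim U^\perp\ge3$, the plane $\Pi$ contains no $\zeta_i$ and no non-zero $w_i$.

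Let $(x,t)\in\g_v$ and suppose that $(x,t)\eta=(y,s)v$ for some $(y,s)\in\g$. Then $xU'=0$, so $xE\subset\Pi$. Also $yU=0$, and
\[
(x+t_i)w_i=0,\qquad (x+t_i)\zeta_i=(y+s_i)w_i .
\]
The first equation gives $t_i=0$ if $w_i\ne0$, and the second does so if $w_i=0$. Thus $t=0$ and $xw_i=0$. Let $e$ be the dimension of the span of the $w_i$ modulo $U$.

If $e\ge2$, then $U'+\langle w_1,w_2,w_3\rangle=E$, so $x=0$.

If $e=0$, then $x\zeta_i=s_iw_i\in\Pi\cap\bbk w_i=0$ for all $i$, so $x=0$.

If $e=1$, we may assume that $w_1\notin U$ and $w_2-cw_1\in U$. Then $xE$ lies in the line $\Pi\cap w_1^\perp$, which is generic in $U^\perp\cap w_1^\perp$. The latter space is not contained in $\langle w_1,w_2\rangle$: it has dimension at least $3$ if $\delta\le2$, and it is a plane in $U$ if $\delta=3$. Since $x(\zeta_2-c\zeta_1)\in\langle w_1,w_2\rangle$, we get $x(\zeta_2-c\zeta_1)=0$. But $x$ also kills the hyperplane $U'+\bbk w_1$, so $x=0$.

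Hence all nilpotent vectors are free. In particular, $V$ is locally free and has GNIB.

Now let $U$ be non-degenerate of dimension $4$, and let $w_1=w_2=w_3=\ell$ be a non-zero vector of $U^\perp$. Identify $\gt{sp}(E)$ with $\cS^2E$. Then $x=\ell^2$ lies in $\g_v$, and $xV=(\bbk\ell)^7$. The first four copies of $\bbk\ell$ are obtained by applying $\ell\cdot U\subset\cS^2E$ to $v$, and the last three by applying the Lie algebra of the torus. So $x$ acts trivially on $N_v$, and $v$ is not free.
\end{proof}

The next two examples give negative answers to (Q2) and (Q3) of \cite{PY}.

\begin{ex}
Let $G=SL_3\times SL_9$ and $V=W\otimes\bbk^9$, where $W=\cS^3\bbk^3$. A generic tensor identifies $(\bbk^9)^*$ with a generic hyperplane of $W$. A generic plane cubic has a finite stabiliser, so $V$ is locally free. For the highest weight vector $v=z^3\otimes e_1$, the image of $W\otimes e_1$ in $N_v$ has dimension $7$. The operators $e_1\otimes\varphi$ with $\varphi(e_1)=0$ form an $8$-dimensional subspace of $\g_v$, and they map $V$ into $W\otimes e_1$. So every vector of $N_v$ has a non-zero stabiliser, and \eqref{vin} is strict at $v$.
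\end{ex}

\begin{ex}
The group $SL_2\times(\bbk^*)^3$ has a dense orbit in $(\bbk^2)^3$, with finite stabilisers. Lemma~\ref{bad} applies to a nilpotent $x\in\gt{sl}_2$, the subspace $W=xV$ and the torus. So this module does not have GNIB.
\end{ex}

The answer to (Q4) is positive. It can be read off from {\sc Panyushev}'s results on the complexity of normal bundles \cite{P99}. We include the short argument.

\begin{prop}
A spherical module over a reductive group has GIB.
\end{prop}

\begin{proof}
Let $I\subset\bbk[V]$ be the ideal of $\overline{Gv}$. The $G$-module $\bigoplus_j I^j/I^{j+1}$ is multiplicity-free, because $\bbk[V]$ is. So every irreducible component of the normal cone of $\overline{Gv}$ is spherical. The normal bundle $G\ast_{G_v}N_v$ is open in one of these components. Hence $G_v$ has a dense orbit in $N_v$, and both sides of \eqref{vin} vanish.
\end{proof}

We end with two problems.
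\begin{itemize}
\item[(P1)] Complete Theorem~\ref{B} in dimensions at most $256$. Our estimates do not decide the spin module of $Spin_{17}$, for example.
\item[(P2)] Let $\g$ be simple. Does $\g\oplus W$ have GIB for every $G$-module $W$? For $W=0$ this is Elashvili's conjecture.
\end{itemize}

\end{document}
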